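\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{note}[teo]{Remark}
\newtheorem{exem}[teo]{Example}

\DeclareMathOperator{\Var}{Var}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\Fin}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hent}{h_{\mathrm{ent}}}
\newcommand{\hcyc}{h_{\mathrm{cyc}}}
\newcommand{\hpath}{h_{\mathrm{path}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE Entrance Entropy and the Classification of Volume-Type Phase Transitions on Countable Markov Shifts\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip.8cm
\begin{quote}
{\small \textbf{Abstract.} Beltr\'an, Bissacot and Endo proved that on the renewal shift a single critical temperature separates finite from infinite eigenmeasures of the Ruelle operator. We determine all topologically mixing countable Markov shifts for which their conclusion holds: they are the column finite shifts on which a combinatorial invariant, the entrance entropy, vanishes. On any shift of zero entrance entropy, a Walters potential has at most two critical points, and we give formulas for them. On any shift of positive entrance entropy, some locally constant potential has a whole interval of critical points. For the reversed renewal shift we describe exactly the possible sets of inverse temperatures with finite volume. They include every $F_\sigma$ set bounded away from zero, with real analytic pressure.}
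\end{quote}

\section{Introduction}

On a Markov shift with countably many states, the eigenmeasure of the Ruelle operator may have infinite mass. For each recurrent potential $\beta\phi$, the theory of O.~Sarig \cite{Sa1,Sa2,Sa5} provides a conservative eigenmeasure $\nu_\beta$ which is finite on cylinders. Its total mass is finite when the shift has the BIP property and $\phi$ has finite first variation \cite{Sa4}. In general it can be finite for some $\beta$ and infinite for others.

E.~Beltr\'an, R.~Bissacot and E.~Endo \cite{BBE} extended the DLR equations to $\sigma$-finite measures, and called such a change of mass a \emph{volume-type phase transition}. They proved that on the renewal shift, for weakly H\"older potentials bounded above, $\nu_\beta$ is finite below a critical value $\tilde\beta_c$ and infinite above it. They left three problems open. The first is to find the shifts on which the critical point is unique; even for the renewal shift with its arrows reversed they had only partial results. The second is to express $\tilde\beta_c$ through an entropy or another thermodynamic quantity. The third is to find an example with infinitely many critical points.

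The corresponding problems for recurrence are well understood. Sarig \cite{Sa3} proved that the renewal shift has at most one transition from recurrence to transience, and constructed a shift with infinitely many. V.~Cyr \cite{Cyr} characterized the graphs which carry a transient potential. On compact shifts, T.~Kucherenko, A.~Quas and C.~Wolf \cite{KQW} produced transitions at a prescribed sequence of temperatures. Closer to our subject, J.~Bobok and S.~Roth \cite{BR} related summable subeigenvectors of a transition matrix to the growth of the number of paths ending at a vertex. Paths far from a finite set of states also underlie the entropy and the pressure at infinity \cite{ITV,RS,Ve}. A different, length-type transition for eigenmeasures is studied in \cite{BEFR,Ra}. As far as we know, the three problems of \cite{BBE} have remained open.

We solve them by means of an invariant of the graph, the \emph{entrance entropy} $\hent$. For a column finite shift, that is, one where each state has finitely many predecessors, it is the exponential growth rate of the number of paths which first reach a large finite set at time $n$. Our main result, Theorem~\ref{main}, divides all topologically mixing countable Markov shifts into three classes.
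\begin{itemize}
\item[i)] If $\hent=0$ and the shift is column finite, the conclusion of \cite{BBE} holds for every Walters potential, bounded above or not, and at null recurrent as well as positive recurrent temperatures.
\item[ii)] If $\hent=0$ and the shift is not column finite, there are at most two critical points, and some potential has a transition in the opposite direction.
\item[iii)] If $\hent>0$, there are a locally constant potential bounded above and an interval of inverse temperatures on which the volume is finite almost everywhere and infinite on a dense $G_\delta$ set.
\end{itemize}
In the first two classes, $\tilde\beta_c$ is the point where the pressure crosses the line $\beta\mapsto\beta q(\phi)$. Here $q(\phi)$ is the largest asymptotic average of $\phi$ along paths coming in from infinity. For the reversed renewal shift, Theorem~\ref{reversed} lists all sets of finite volume. For instance, the volume can be finite exactly when $\beta$ is a rational number larger than one.

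Section~\ref{sec:prelim} fixes the notation and recalls the results we use. Section~\ref{sec:zero} defines the entrance entropy and treats the case where it vanishes. Section~\ref{sec:positive} contains the converse and the classification. Section~\ref{sec:reversed} deals with the reversed renewal shift.

\section{Preliminaries and previous results}\label{sec:prelim}

Let $S$ be a countably infinite set of states and $A$ an $S\times S$ matrix with entries in $\{0,1\}$. The shift map $\sigma$ acts on
\[
\Sigma_A=\{x\in S^{\mathbb N\cup\{0\}}: A(x_i,x_{i+1})=1\text{ for all }i\}.
\]
\emph{Throughout the paper $\Sigma_A$ is topologically mixing.} We view $A$ as a directed graph with vertex set $S$, and call $\Sigma_A$ \emph{column finite} if only finitely many edges end at each state. For $S=\mathbb N$, the \emph{renewal shift} has the edges $1\to n$ and $n+1\to n$, $n\ge1$. The \emph{reversed renewal shift} has the edges $n\to1$ and $n\to n+1$.

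A path $w=(w_0,\dots,w_n)$ has length $|w|=n\ge0$ and defines the cylinder $[w]=\{x:x_i=w_i,\ 0\le i\le n\}$. It is \emph{closed} if $w_n=w_0$. It is a \emph{first-return loop} if in addition $n\ge1$ and $w_i\ne w_0$ for $0<i<n$. If $u$ starts where $w$ ends, $wu$ is their concatenation. The letter $F$ always denotes a finite nonempty set of states, and
\[
W(F)=\{(w_0,\dots,w_n):\ n\ge1,\ w_0,\dots,w_{n-1}\notin F,\ w_n\in F\}
\]
is the set of \emph{entrance paths} to $F$.

For a potential $\phi:\Sigma_A\to\mathbb R$, put $\phi_n=\sum_{i<n}\phi\circ\sigma^i$ and $\Var_n\phi=\sup\{|\phi(x)-\phi(y)|:x_i=y_i\text{ for }i<n\}$. We call $\phi$ a \emph{Walters potential} if $\sup_n\Var_{n+k}\phi_n$ is finite for each $k\ge1$ and tends to zero as $k\to\infty$. The first variation may be infinite. This class contains the \emph{weakly H\"older} potentials, for which $(\Var_n\phi)_{n\ge2}$ is finite and decays exponentially. In particular it contains the \emph{Markov} potentials $\phi(x)=\phi(x_0,x_1)$, which are weights on the edges.

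For a Walters potential, set $D=\sup_n\Var_{n+1}\phi_n$ and $\phi(w)=\sup_{[w]}\phi_{|w|}$. Then
\begin{equation}\label{add}
\phi(w)+\phi(u)-D\le\phi(wu)\le\phi(w)+\phi(u).
\end{equation}

Let $Z_n(\phi,a)$ be the sum of $e^{\phi_n(x)}$ over the points $x\in[a]$ with $\sigma^nx=x$. Let $Z_n^*(\phi,a)$ be the same sum restricted to points whose first return to $[a]$ occurs at time $n$. The \emph{Gurevich pressure} is $P_G(\phi)=\lim_n\frac1n\log Z_n(\phi,a)\in(-\infty,\infty]$. A potential of finite pressure is \emph{recurrent} if $\sum_ne^{-nP_G(\phi)}Z_n(\phi,a)=\infty$, and \emph{transient} otherwise. A recurrent potential is \emph{positive recurrent} if $\sum_nne^{-nP_G(\phi)}Z^*_n(\phi,a)<\infty$, and \emph{null recurrent} otherwise. None of these notions depends on $a$. The \emph{Ruelle operator} is $L_\phi g(x)=\sum_{\sigma y=x}e^{\phi(y)}g(y)$.

\begin{teo}[\cite{Sa1,Sa2,Sa5}]\label{RPF}
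If $\phi$ is a recurrent Walters potential, there is a conservative ergodic measure $\nu$, positive and finite on cylinders, such that $L_\phi^*\nu=e^{P_G(\phi)}\nu$. In particular, $\nu$-almost every orbit visits every cylinder infinitely often.
\end{teo}

\begin{defi}
For a Walters potential $\phi$, let $\Rec(\phi)$ be the set of $\beta>0$ for which $\beta\phi$ is recurrent. For such $\beta$, let $\nu_\beta$ be the measure that Theorem~\ref{RPF} gives for $\beta\phi$. The \emph{set of finite volume} is
\[
\Fin(\phi)=\{\beta\in\Rec(\phi):\nu_\beta(\Sigma_A)<\infty\}.
\]
A number $\beta>0$ is a \emph{critical point} if each of its neighborhoods meets both $\Fin(\phi)$ and $\Rec(\phi)\setminus\Fin(\phi)$.
\end{defi}

When $\phi$ is understood, we write $P(\beta)=P_G(\beta\phi)$ and $\psi(\beta)=P(\beta)/\beta$. The result we extend is the following. In it, $\beta_c$ is Sarig's threshold between positive recurrence and transience \cite{Sa3}.

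\begin{teo}[{\cite[Theorem 30]{BBE}}]\label{BBEthm}
Let $\phi$ be a weakly H\"older potential on the renewal shift, with $\sup\phi<\infty$. For some $\tilde\beta_c\in(0,\beta_c]$, the measure $\nu_\beta$ is finite when $0<\beta<\tilde\beta_c$ and infinite when $\tilde\beta_c<\beta<\beta_c$. If $\Var_1\phi<\infty$, then $\tilde\beta_c=\beta_c$.
\end{teo}

We also need standard facts about weighted graphs, see \cite{Se}. Let $K$ be a strongly connected graph (always with at least one edge), with edge weights $f$ and a marked vertex $o$. Write $f(w)$ for the sum of the weights along $w$, and set
\begin{gather*}
R_K(\beta,p)=\sum_{w}e^{\beta f(w)-p|w|},\qquad T_K(\beta,p)=\sum_{w}|w|e^{\beta f(w)-p|w|},\\
V_K(\beta,p)=1+\sum_{u}e^{\beta f(u)-p|u|}.
\end{gather*}
Here $w$ runs over the first-return loops at $o$ in $K$, and $u$ over the entrance paths to $\{o\}$ in $K$. We omit the index when $K$ is the whole graph and $f=\phi$ is a Markov potential. In that case $\sum_{n\ge1}e^{-np}Z_n(\beta\phi,o)=\sum_{j\ge1}R(\beta,p)^j$, and therefore
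\begin{equation}\label{renewal}
R(\beta,p)=1,\ \ T(\beta,p)<\infty\quad\Longrightarrow\quad P_G(\beta\phi)=p\ \text{ and $\beta\phi$ is positive recurrent}.
\end{equation}

Now let $K$ be finite. The matrix $e^{\beta f}$ has the entry $e^{\beta f(a,b)}$ at each edge $(a,b)$ and zero elsewhere. Its spectral radius $e^{P_K(\beta)}$ is a simple eigenvalue. Let $r$ and $l$ be the positive right and left eigenvectors with $r(o)=l(o)=1$. The three series above are analytic on a neighborhood of $\{p\ge P_K(\beta)\}$, and at $p=P_K(\beta)$ we have
\begin{equation}\label{PF}
R_K=1,\qquad T_K=\sum_vl(v)r(v),\qquad V_K=\sum_vr(v).
\end{equation}
Differentiating the first identity twice gives
\begin{equation}\label{second}
T_K\,P_K''(\beta)=\sum_w\big(f(w)-|w|P_K'(\beta)\big)^2e^{\beta f(w)-|w|P_K(\beta)}.
\end{equation}
The \emph{entropy} $h(K)=P_K(0)$ is positive unless $K$ is a simple cycle. Proper strongly connected subgraphs of $K$ have smaller entropy. At each vertex of $K$ there are at most $e^{nh(K)}$ closed paths of length $n$.

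For a $C^2$ function $Q$ we write $\theta_Q(\beta)=Q(\beta)-\beta Q'(\beta)$, so that
\begin{equation}\label{theta}
\theta_Q'=-\beta Q'',\qquad (Q/\beta)'=-\theta_Q/\beta^2 .
\end{equation}
By \emph{standard weights} on $K$ we mean the weight $0$ on the edges of one simple cycle and $-1$ on all other edges.

\begin{lema}\label{standard}
Let $K$ be a finite strongly connected graph with $h(K)>0$ and standard weights. Then $P_K\ge0$ and $P_K''>0$ on $[0,\infty)$, and $\theta_{P_K}$ decreases strictly from $h(K)$ to $0$.
\end{lema}

\begin{proof}
Take $o$ on the chosen cycle. This cycle has weight zero and every other first-return loop has negative weight, so $P_K''>0$ by \eqref{second}. As $\beta\to\infty$, the matrix $e^{\beta f}$ decreases to the adjacency matrix of the cycle, so $P_K$ decreases to $0$. By convexity, $\beta|P_K'(\beta)|\le2(P_K(\beta/2)-P_K(\beta))\to0$. The rest follows from \eqref{theta}.
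\end{proof}

\section{Entrance entropy and the critical temperatures}\label{sec:zero}

In this section $\phi$ is a Walters potential. We begin with the usual decomposition according to the first entrance to a finite set.

\begin{lema}\label{volume}
Let $\beta\in\Rec(\phi)$. For any $F$, the measure $\nu_\beta$ is finite if, and only if,
\begin{equation}\label{series}
\sum_{w\in W(F)}e^{\beta\phi(w)-|w|P(\beta)}<\infty.
\end{equation}
\end{lema}

\begin{proof}
Applying the eigenmeasure equation $|w|$ times to the indicator of $[wu]$ gives
\begin{equation}\label{gibbs}
e^{-\beta D}\le\frac{\nu_\beta([wu])}{e^{\beta\phi(w)-|w|P(\beta)}\,\nu_\beta([u])}\le1 .
\end{equation}
By Theorem~\ref{RPF}, the cylinders $[a]$, $a\in F$, and $[w]$, $w\in W(F)$, partition $\Sigma_A$ up to a null set. Use \eqref{gibbs} with $u$ of length zero, noting that $0<\nu_\beta([a])<\infty$ for the finitely many $a\in F$.
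\end{proof}

The next lemma extends \cite[Proposition 29]{BBE} from the renewal shift to all shifts.

\begin{lema}\label{monotone}
The function $\psi$ is non-increasing and tends to $\infty$ as $\beta\to0^+$. If $\beta\in\Rec(\phi)$ and $0<\beta'<\beta$, then $\psi(\beta')>\psi(\beta)$.
\end{lema}

\begin{proof}
Monotonicity holds because $Z_n(\beta\phi,a)^{1/\beta}$ is non-increasing in $\beta$. A finite strongly connected subgraph $K$ with $h(K)>0$ gives $P(\beta)\ge h(K)-C\beta$ for some $C$, and the limit follows.

For the last assertion, add a constant to $\phi$ so that $P(\beta)=0$, and normalize $\nu=\nu_\beta$ by $\nu([a])=1$. Let $\mathcal C_k$ be the set of concatenations of $k$ first-return loops at $a$. By Theorem~\ref{RPF}, $\sum_{w\in\mathcal C_k}\nu([w])=1$. Fix distinct $u_1,u_2\in\mathcal C_1$ and let $c=e^{-\beta D}\min_i\nu([u_i])$. For $w\in\mathcal C_k$, \eqref{gibbs} gives
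\[
\nu([w])\le e^{\beta\phi(w)}\qquad\text{and}\qquad\nu([wu_i])\ge c\,\nu([w]).
\]
Every $u\in\mathcal C_1$ differs from $u_1$ or from $u_2$, so $\nu([wu])\le(1-c)\nu([w])$. Hence $\nu([w])\le(1-c)^k$ on $\mathcal C_k$. With $t=\beta'/\beta<1$,
\[
\sum_{w\in\mathcal C_k}e^{\beta'\phi(w)}\ge\sum_{w\in\mathcal C_k}\nu([w])^t\ge(1-c)^{-k(1-t)}\longrightarrow\infty .
\]
So there are $k$, a finite set $\mathcal C\subset\mathcal C_k$ and $\eps>0$ with $\sum_{w\in\mathcal C}e^{\beta'(\phi(w)-D)-\eps|w|}\ge1$. Different finite sequences in $\mathcal C$ have different concatenations, and those of each fixed number of elements contribute at least $1$ to $\sum_ne^{-\eps n}Z_n(\beta'\phi,a)$. Thus $P(\beta')\ge\eps>0$.
\end{proof}

The \emph{reduced length} $d(w)$ of $w\in W(F)$ is the least $k$ such that $w=c_1e_1c_2e_2\cdots c_ke_k$, where the $e_i$ are edges and the $c_i$ are closed paths, possibly of length zero.

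\begin{defi}\label{entropy}
Let $\hpath$ be the infimum of the numbers $p>0$ such that, for some $F$ and $m$,
\begin{equation}\label{deep}
\sum_{w\in W(F),\ d(w)\ge m}e^{-p|w|}<\infty .
\end{equation}
Let $\hcyc$ be the infimum of the numbers $\eta>0$ such that, for some $F$,
\begin{equation}\label{thin}
h(K)\le\eta\quad\text{for every finite strongly connected subgraph $K$ disjoint from $F$}.
\end{equation}
Here $\inf\emptyset=\infty$. The \emph{entrance entropy} of $\Sigma_A$ is $\hent=\max\{\hpath,\hcyc\}$. The \emph{entrance average} of $\phi$ is $q(\phi)=\inf_Fq_F(\phi)\in[-\infty,\infty]$, where
\[
q_F(\phi)=\limsup_{n\to\infty}\frac1n\sup\{\phi(w):w\in W(F),\ |w|=n\}
\]
and an empty supremum is $-\infty$.
\end{defi}

Any finite family of closed paths at a state lies in a finite strongly connected subgraph formed by their edges. So \eqref{thin} implies, for $v\notin F$ and $0<z<e^{-\eta}$,
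\begin{equation}\label{green}
\sum_{c\text{ closed at }v,\text{ avoiding }F}z^{|c|}\le\frac1{1-ze^\eta}.
\end{equation}

\begin{lema}\label{enlarge}
Let $F'\supset F$ be the vertex set of a finite strongly connected subgraph. Then $q_{F'}(\phi)\le q_F(\phi)$, and each of \eqref{deep} and \eqref{thin} holds for $F'$ if it holds for $F$.
\end{lema}

\begin{proof}
This is clear for \eqref{thin}. For $b\in F'$, fix a shortest path $\gamma_b$ from $b$ to $F$ inside the subgraph. If $w\in W(F')$ ends at $b$, put $\hat w=w\gamma_b\in W(F)$. The map $w\mapsto\hat w$ is injective, and $|\hat w|-|w|$ and $\phi(\hat w)-\phi(w)$ are bounded. The last edge of $w$ lies in no closed subpath of $\hat w$, because $\hat w$ stays in $F'$ after entering it. Hence $d(\hat w)\ge d(w)$, and the remaining claims follow.
\end{proof}

\begin{note}
If $\Sigma_A$ is column finite, then
\[
\hent=\inf_F\ \limsup_{n\to\infty}\frac1n\log^+\#\{w\in W(F):|w|=n\}.
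\]
Indeed, suppose that $\sum_{w\in W(F)}e^{-p|w|}<\infty$. Then \eqref{deep} holds. So does \eqref{thin} with $\eta=p$, since the closed paths at a state can be followed by a fixed entrance path. Conversely, assume \eqref{deep}. In Lemma~\ref{enlarge}, let $F'$ contain the finitely many states from which $F$ can be reached in fewer than $m$ steps. Then $d(\hat w)\ge m$ for all $w\in W(F')$, so $\sum_{w\in W(F')}e^{-p|w|}<\infty$.
\end{note}

We now define the two critical values:
\begin{equation}\label{critical}
\begin{split}
\beta_L&=\inf\{\beta>0:\ L^n_{\beta\phi}1(x)<\infty\text{ for all }n\ge1\text{ and }x\in\Sigma_A\},\\
\tilde\beta_c&=\sup\{\beta>0:\ P_G(\beta\phi)>\beta q(\phi)\},
\end{split}
\end{equation}
with $\beta_L=\infty$, respectively $\tilde\beta_c=0$, if the set is empty. The condition in the first line is equivalent to
\begin{equation}\label{local}
\sum_{|w|=n,\ w_n=a}e^{\beta\phi(w)}<\infty\qquad\text{for all }n\ge1,\ a\in S.
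\end{equation}
It persists when $\beta$ increases, so it holds for every $\beta>\beta_L$.

\begin{teo}\label{zero}
Let $\phi$ be a Walters potential and $\beta\in\Rec(\phi)$.
\begin{itemize}
\item[i)] If $\beta<\beta_L$ or $\beta>\tilde\beta_c$, then $\nu_\beta$ is infinite.
\item[ii)] If $\hent=0$ and $\beta_L<\beta<\tilde\beta_c$, then $\nu_\beta$ is finite.
\end{itemize}
Moreover, $\beta_L=0$ if $\Sigma_A$ is column finite, and $\tilde\beta_c>0$ if $\sup\phi<\infty$.
\end{teo}

\begin{proof}
Suppose that $\nu_\beta$ is finite. The paths in \eqref{local} define disjoint cylinders, so \eqref{gibbs} gives \eqref{local}, and $\beta\ge\beta_L$. The terms of \eqref{series} are bounded, so there is $C$ with
\begin{equation}\label{bounded}
\phi(w)\le|w|\psi(\beta)+C\qquad\text{for all }w\in W(F).
\end{equation}
Hence $q(\phi)\le\psi(\beta)$. By Lemma~\ref{monotone}, $\psi(\beta')>q(\phi)$ for all $\beta'<\beta$, so $\beta\le\tilde\beta_c$. This proves i).

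For ii), monotonicity gives $\psi(\beta)>q(\phi)$. Choose $s$ with $q(\phi)<s<\psi(\beta)$ and put $p=P(\beta)-\beta s>0$. By Lemma~\ref{enlarge}, we can choose one set $F$ and one integer $m$ such that \eqref{deep} holds, \eqref{thin} holds with $\eta=p/2$, and
\begin{equation}\label{slope}
\phi(w)\le s|w|\qquad\text{for all }w\in W(F)\text{ with }|w|\ge m.
\end{equation}
By \eqref{slope} and \eqref{deep}, the paths with $d(w)\ge m$ give a finite contribution to \eqref{series}.

To treat the other paths, let $c$ be a closed path of positive length which avoids $F$, and let $\gamma\in W(F)$ start at the same state. For large $j$, \eqref{add} and \eqref{slope} give
\[
j(\phi(c)-D)+\phi(\gamma)\le\phi(c^j\gamma)\le s(j|c|+|\gamma|).
\]
Thus $\phi(c)\le s|c|+D$. By \eqref{green}, the closed paths at any given state which avoid $F$ satisfy
\[
\sum_ce^{\beta\phi(c)-|c|P(\beta)}\le g:=\frac{e^{\beta D}}{1-e^{-p/2}} .
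\]
If $w=c_1e_1\cdots c_ke_k\in W(F)$, then $u=e_1\cdots e_k\in W(F)$, and $\phi(w)\le\phi(u)+kD+\sum_i\phi(c_i)$ by \eqref{add}. So the paths with $d(w)=k$ contribute at most
\[
\big(ge^{\beta D-P(\beta)}\big)^k\sum_{u\in W(F),\ |u|=k}e^{\beta\phi(u)},
\]
which is finite by \eqref{local}. Summing over $k<m$ and applying Lemma~\ref{volume} proves ii).

In the column finite case, the sums in \eqref{local} have finitely many terms. Finally, $q(\phi)\le\sup\phi$, while $\psi(\beta)\to\infty$ as $\beta\to0^+$.
\end{proof}

\begin{exem}
The renewal shift is column finite and has one entrance path to $\{1\}$ of each length. So $\hent=0$ and
\[
q(\phi)=\limsup_{n\to\infty}\tfrac1n\,\phi\big((n,n-1,\dots,1)\big).
\]
We recover the critical value of Theorem~\ref{BBEthm}, which is \eqref{critical} truncated at $\beta_c$. For $\phi(x)=x_0-x_1$, it was observed in \cite[Remark 32]{BBE} that $\tilde\beta_c$ equals the topological entropy. Formula \eqref{critical} explains this. For any coboundary with $0<q(\phi)<\infty$ it reads $\tilde\beta_c=P_G(0)/q(\phi)$, and here $q(\phi)=1$.
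\end{exem}

\begin{exem}\label{two}
Two critical points can occur. Add to the renewal shift new states $n'$, $n\ge1$, and edges $1\to n'\to1$. Taking $F=\{1\}$ and $m=2$ shows that $\hent=0$. Put $\phi(i,j)=(i-j)/2$ on the old edges, $\phi(1,n')=-n$ and $\phi(n',1)=-\log n$. With $o=1$,
\[
R(\beta,p)=\sum_{n\ge1}e^{-np}+e^{-2p}\sum_{n\ge1}n^{-\beta}e^{-\beta n}.
\]
By \eqref{renewal}, $\beta\phi$ is positive recurrent for all $\beta>0$, and $P$ is decreasing and larger than $\log2$. Also $\beta_L=1$ and $q(\phi)=1/2$. Hence $\beta_L<2\log2<\tilde\beta_c<\infty$.
\end{exem}

\begin{note}
If $\beta\in\Rec(\phi)$ and $\beta>\beta_L$, then $\nu_\beta(\sigma^{-n}[a])<\infty$ for all $n$ and $a$, by \eqref{gibbs} and \eqref{local}. By \cite[Theorem 17]{BBE}, $\nu_\beta$ is then a DLR measure for $\beta\phi$, whether finite or infinite. This applies to every $\beta\in\Rec(\phi)$ larger than $\inf\Fin(\phi)$.
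\end{note}

\section{When the critical point is not unique}\label{sec:positive}

We now construct potentials on an arbitrary graph. The weights are assigned in stages. Each stage adds a large volume at chosen temperatures, while it barely changes the pressure, or the volume at the other temperatures.

\begin{defi}
Let $I\subset(0,\infty)$ be a compact interval of positive length and $P\in C^2(I)$. An \emph{attachment} to $(F,P)$ is a finite subgraph $H$ with edge weights $f$, such that no edge of $H$ starts in $F$ and the matrix $e^{\beta f}$ has spectral radius less than $e^{P(\beta)}$ for all $\beta\in I$. Its \emph{mass} is
\[
\Gamma(\beta)=\sum_{w\in W(F),\ w\text{ in }H}e^{\beta f(w)-|w|P(\beta)}.
\]
A \emph{base} $(K_0,I,\U,C_0)$ consists of a finite strongly connected weighted subgraph $K_0$, such an interval $I$, a bounded open neighborhood $\U$ of $P_{K_0}$ in $C^2(I)$, and a constant $C_0$.

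For $J,Y\subset I$, the base \emph{separates $J$ from $Y$} if the following holds. For every $P\in\U$, every $F$ containing the vertices of $K_0$ and every $\eps\in(0,1)$, there is an attachment to $(F,P)$, with weights at most $C_0$, such that
\begin{equation}\label{peak}
\Gamma\le\eps\ \text{ on }Y,\qquad\Gamma\ge1/\eps\ \text{ at some point of }J.
\end{equation}
\end{defi}

\begin{prop}\label{glue}
Suppose that a base $(K_0,I,\U,C_0)$ separates $J_k$ from $Y_k$ for every $k\ge1$. Then there are a Markov potential $\phi$ bounded above and continuous functions $V_k:I\to\mathbb R$, $k\ge0$, such that:
\begin{itemize}
\item[i)] $\beta\phi$ is positive recurrent for all $\beta\in I$;
\item[ii)] for $\beta\in I$, the measure $\nu_\beta$ is finite if, and only if, $\sup_kV_k(\beta)<\infty$;
\item[iii)] for $k\ge1$, we have $V_k\le V_{k-1}+2^{-k}$ on $Y_k$, and $V_k>k$ at some point of $J_k$.
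\end{itemize}
\end{prop}

\begin{proof}
Mark a vertex $o$ of $K_0$ and enumerate the edges of the whole graph. We construct finite strongly connected weighted subgraphs $K_0\subset K_1\subset\cdots$ with $P_k:=P_{K_k}\in\U$. A weight is never changed once assigned. Put $V_k(\beta)=V_{K_k}(\beta,P_k(\beta))$ and $T_k(\beta)=T_{K_k}(\beta,P_k(\beta))$. As soon as $K_k$ is defined, choose $\delta_k>0$, smaller than the previous ones, such that on $I$
\begin{equation}\label{margin}
R_{K_k}(\beta,P_k(\beta)+\delta_k)\ge1-2^{-k},\qquad V_{K_k}(\beta,P_k(\beta)+\delta_k)\ge V_k(\beta)-1 .
\end{equation}

Suppose that $K_{k-1}$ is given. Let $F$ be its vertex set and $r,l$ its normalized eigenvectors. Choose $C\ge1$ with $C^{-1}\le r\le C$ for all $\beta\in I$. Take an attachment $(H,f)$ to $(F,P_{k-1})$, with weights at most $C_0$, which satisfies \eqref{peak} for $J_k$, $Y_k$ and $\eps=2^{-k-1}/C$. Let $K_k$ be a finite strongly connected subgraph containing $K_{k-1}$, $H$ and the $k$-th edge. Give the weight $-\tau<0$ to all its edges outside $K_{k-1}\cup H$.

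Let $\tau\to\infty$. The matrix of $K_k$ converges in $C^2(I)$ to a matrix $M_\beta$ supported on the edges of $K_{k-1}\cup H$. None of these edges goes from $F$ to its complement, so $M_\beta$ is block triangular. By the definition of attachment, its spectral radius is $e^{P_{k-1}(\beta)}$, and this is an algebraically simple eigenvalue. The left eigenvector is $l$ extended by zero. The right eigenvector equals $r$ on $F$, and its value at $v\notin F$ is
\[
\sum_{w\in W(F),\ w\text{ in }H,\ w_0=v}e^{\beta f(w)-|w|P_{k-1}(\beta)}\,r(w_{|w|}).
\]
The spectral radius is continuous in the matrix. A simple eigenvalue and its normalized eigenvectors depend analytically on the matrix. By compactness of $I$ and \eqref{PF}, it follows that $P_k\to P_{k-1}$ in $C^2(I)$ and, uniformly on $I$,
\[
T_k\to T_{k-1},\qquad V_k\to V_{k-1}+\widetilde\Gamma,\qquad\text{where }C^{-1}\Gamma\le\widetilde\Gamma\le C\Gamma .
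\]
Fix $\tau$ so large that iii) holds, $P_k\in\U$, and on $I$
\[
0\le P_k-P_{k-1}\le2^{-k}\delta_{k-1},\qquad T_k\le T_{k-1}+2^{-k}.
\]
This completes the induction.

Every edge receives a weight, so we obtain a Markov potential $\phi$ bounded above. Fix $\beta\in I$ and let $p=\lim_kP_k(\beta)$. Then $P_k(\beta)\le p\le P_k(\beta)+\delta_k$ for all $k$. The series $R$, $T$, $V$ of the whole graph are the increasing limits of those of $K_k$, and all these series decrease in their second argument. So \eqref{PF} and \eqref{margin} give
\[
R(\beta,p)=1,\qquad T(\beta,p)\le T_0(\beta)+1,\qquad\sup_kV_k(\beta)-1\le V(\beta,p)\le\sup_kV_k(\beta).
\]
Now i) follows from \eqref{renewal}, and ii) from Lemma~\ref{volume} with $F=\{o\}$.
\end{proof}

There are two ways to obtain attachments, one for each part of the entrance entropy. The first uses a distant subgraph whose pressure almost touches $P$ at one temperature.

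\begin{lema}\label{touch}
Let $P\in C^2(I)$ and let $J\subset I$ be an open interval. Let $K$ be a finite strongly connected subgraph disjoint from $F$, with weights $f\le0$ such that $Q:=P_K\ge0$ on $I$. Suppose that $\theta_P-\theta_Q$ is strictly decreasing on $I$ and vanishes at a point $\beta_0\in J$. Then, for every $\eps>0$, some attachment to $(F,P)$ with weights at most $\max_I|P(\beta)|/\beta$ satisfies \eqref{peak} with $Y=I\setminus J$.
\end{lema}

\begin{proof}
By \eqref{theta}, the function $\Delta=(P-Q)/\beta$ attains its minimum over $I$ only at $\beta_0$. Put $b=\Delta(\beta_0)\le P(\beta_0)/\beta_0$. For $\delta\ge0$, give $K$ the weights $f_\delta=f+b-\delta$. The irreducible matrix $e^{-P(\beta)}e^{\beta f_\delta}$ has spectral radius $e^{\beta(b-\delta-\Delta(\beta))}$. This equals $1$ if $\delta=0$ and $\beta=\beta_0$, and is less than $1$ otherwise.

Let $\gamma$ be a shortest path from $K$ to $F$, let $y$ be its initial state, and give its edges the weight $-\tau<0$. For $\delta>0$, the union $K\cup\gamma$ is an attachment with mass
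\[
\Gamma(\beta)=\sum_{j=1}^{|\gamma|-1}e^{-j(\beta\tau+P(\beta))}+e^{-|\gamma|(\beta\tau+P(\beta))}B_\delta(\beta).
\]
Here $B_\delta(\beta)$ is the sum of $e^{\beta f_\delta(w)-|w|P(\beta)}$ over all paths in $K$ which end at $y$. On the compact set $I\setminus J$, the function $B_0$ is continuous and $B_\delta\le B_0$. So we can fix $\tau$ such that $\Gamma\le\eps$ on $I\setminus J$ for all $\delta>0$. Since $B_\delta(\beta_0)\to\infty$ as $\delta\to0$, a small $\delta$ gives $\Gamma(\beta_0)\ge1/\eps$.
\end{proof}

\begin{prop}\label{cycles}
If $\hcyc>0$, there is a base which separates $J$ from $I\setminus J$ for every nonempty open interval $J\subset I$.
\end{prop}

\begin{proof}
We shall take $C_0=\sup\{|P(\beta)|/\beta:P\in\U,\ \beta\in I\}$. It suffices to choose $K_0$, $I$ and $\U$ so that a weighted graph $K$ as in Lemma~\ref{touch} exists for all $P\in\U$, $F$ and $J$.

\smallskip
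\emph{Case 1: some finite strongly connected graph $K_*$ of positive entropy has an isomorphic copy, as a subgraph, outside every finite set.}

Let $Q_*=P_{K_*}$ for standard weights. Let $K_0$ properly contain a copy of $K_*$, and give $K_0$ standard weights. By Lemma~\ref{standard}, there is $\beta_*>0$ with $\theta_{P_{K_0}}(\beta_*)=h(K_*)$. Choose $c>0$ and then $t_0>0$ such that
\[
t^2Q_*''(t\beta)<c<P_{K_0}''(\beta)\qquad\text{for }\beta\in[\beta_*,\beta_*+1],\ t\in[0,t_0].
\]
Take $I\subset(\beta_*,\beta_*+1)$ close enough to $\beta_*$, and $\U$ small enough, that every $P\in\U$ satisfies
\[
P''>c\qquad\text{and}\qquad\theta_{Q_*}(t_0\beta_*)<\theta_P<h(K_*)\qquad\text{on }I.
\]

Given $P$, $F$ and $J$, pick $\beta_0\in J$. Since $\theta_{Q_*}(t_0\beta_0)<\theta_P(\beta_0)<\theta_{Q_*}(0)$, some $t\in(0,t_0)$ satisfies $\theta_{Q_*}(t\beta_0)=\theta_P(\beta_0)$. Let $K$ be a copy of $K_*$ disjoint from $F$, with the standard weights multiplied by $t$. Then $Q(\beta)=Q_*(t\beta)\ge0$ and $\theta_Q(\beta)=\theta_{Q_*}(t\beta)$. The function $\theta_P-\theta_Q$ vanishes at $\beta_0$, and its derivative is $-\beta(P''-Q'')<0$.

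\smallskip
\emph{Case 2: there is no such $K_*$.}

We claim that, for $0<h<\hcyc$, $\delta>0$ and any $F$, some finite strongly connected subgraph $K$ disjoint from $F$ has $h\le h(K)\le h+\delta$.

Choose $N$ with $e^{N\delta}(1-e^{-h})\ge2$. Two distinct first-return loops of length at most $N$ at the same state form a strongly connected graph of positive entropy with at most $2N$ edges. There are finitely many such graphs up to isomorphism. So, after enlarging $F$, no such pair of loops avoids $F$. Since $h<\hcyc$, there are finite strongly connected subgraphs disjoint from $F$ with entropy at least $h$. Let $K$ be one which is minimal under inclusion.

Some vertex $v$ has at least two outgoing edges in $K$. By \eqref{PF}, the sum of $e^{-h(K)|w|}$ over the first-return loops at $v$ in $K$ is $1$. At most one of these loops has length at most $N$, so the longer ones contribute at least $1-e^{-h}$. Each loop uses exactly one edge leaving $v$. Hence we can delete an edge leaving $v$ and keep at least half of this contribution. The surviving loops lie in a proper strongly connected subgraph of $K$, whose entropy is less than $h$. Summing over the surviving long loops and using \eqref{PF} again,
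\[
1\ge\sum_we^{-h|w|}\ge e^{N(h(K)-h)}\,\frac{1-e^{-h}}2 .
\]
Thus $h(K)\le h+\delta$, which proves the claim.

Now take any $K_0$ of positive entropy, with standard weights. By Lemma~\ref{standard}, we can choose $I$ and $\U$ so that $P''>0$ and $0<\theta_P<\hcyc$ on $I$ for all $P\in\U$. Given $P$, $F$ and $J$, the claim provides $K$ disjoint from $F$ with $h(K)$ in the open interval $\theta_P(J)$. With $f=0$ we have $Q=\theta_Q=h(K)$, and Lemma~\ref{touch} applies.
\end{proof}

The second way uses a large family of long entrance paths. To exclude shortcuts, we combine loop erasure \cite{La} with a random labelling in the spirit of color-coding \cite{AYZ}.

\begin{prop}\label{paths}
If $\hcyc=0<\hpath$, there is a base which separates $J$ from $I\setminus J$ for every nonempty open interval $J\subset I$.
\end{prop}

\begin{proof}
Fix $\eta>0$ smaller than $\hpath$ and than the entropy of some finite strongly connected subgraph. Enlarge this subgraph to a finite strongly connected $K_0$ whose vertex set satisfies \eqref{thin}, and give $K_0$ standard weights. By Lemma~\ref{standard}, we can choose $I$ and $\U$ so that
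\[
P''>0\qquad\text{and}\qquad\eta<\theta_P<\hpath\qquad\text{on }I,\text{ for all }P\in\U .
\]

Let $P$, $F$, $J$ and $\eps\in(0,1)$ be given. Pick $\beta_0\in J$, and put $s=P'(\beta_0)$ and $z(\beta)=e^{\beta s-P(\beta)}$. By strict convexity, $z$ attains its maximum only at $\beta_0$. Hence
\[
z_0:=\max_{I\setminus J}z\ <\ z_1:=z(\beta_0)=e^{-\theta_P(\beta_0)}\ <\ e^{-\eta}.
\]
Choose $z_2$ with $e^{-\hpath}<z_2<z_1$. Put $g=(1-z_1e^\eta)^{-1}$ and $M=1/\eps$, and fix $m\ge2$ with
\begin{equation}\label{choicem}
4gM(z_0/z_1)^m\le\eps .
\end{equation}

\emph{Step 1: erasing loops.} Let $W_m$ be the set of $w\in W(F)$ such that $|w|\ge m$ and each of the last $m$ states of $w$ occurs only once in $w$. We show that
\begin{equation}\label{diverge}
\sum_{w\in W_m}z_2^{|w|}=\infty .
\end{equation}
Let $w\in W(F)$ have $d(w)\ge m$, and let $e_1$ be its last step. Given the step $e_j$, let $c_j$ be the closed subpath which runs from the first visit to the initial state of $e_j$ until the start of $e_j$. Let $e_{j+1}$ be the step just before $c_j$. For $j<m$ this step exists, since otherwise $d(w)\le j$. Thus
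\[
w=u\,e_mc_{m-1}e_{m-1}\cdots c_1e_1
\]
for some path $u$. Each $e_j$ ends at a state not visited before, so $ue_me_{m-1}\cdots e_1\in W_m$. By \eqref{green},
\[
\sum_{w\in W(F),\ d(w)\ge m}z_2^{|w|}\le g^{m-1}\sum_{w\in W_m}z_2^{|w|}.
\]
The left side is infinite because $0<-\log z_2<\hpath$. This proves \eqref{diverge}.

\smallskip
\emph{Step 2: removing shortcuts.} Give the states of $F$ the label $0$. Label the other states independently at random. The label $m$ has probability $z_2/z_1$, and each of $1,\dots,m-1$ has probability $\kappa=(1-z_2/z_1)/(m-1)$. Call $w\in W_m$ \emph{good} if $w_i$ has the label $\min\{m,|w|-i\}$ for every $i$. By the definition of $W_m$ these requirements are consistent, and they hold with probability at least $\kappa^{m-1}(z_2/z_1)^{|w|}$. By \eqref{diverge}, the sum of $z_1^{|w|}$ over the good paths has infinite expectation.

So, for some labelling, a finite family of good paths has $\sum z_1^{|w|}\ge M$. Let $H$ be the graph formed by the edges of these paths, and $X$ the set of their initial states. Define
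\[
G(z)=\sum_{w\text{ in }H,\text{ from }X\text{ to }F}z^{|w|},
\]
so that $G(z_1)\ge M$. No edge of $H$ starts in $F$. The states of $X$ have the label $m$, and the label drops by at most one along each edge of $H$. Hence \emph{every} path counted by $G$ has length at least $m$.

\smallskip
\emph{Step 3: pruning.} Delete edges from $H$ and states from $X$ until the pair is minimal subject to $G(z_1)\ge M$, and discard isolated vertices. Every remaining edge then lies on a path counted by $G$. We claim that $G(z_1)\le2gM$.

If $X$ has at least two elements, split it into two nonempty parts. By minimality each part contributes less than $M$, and the claim follows.

Suppose that $X=\{x\}$. Since $M>1$, at least two paths are counted. So the walk from $x$ in $H$ follows a forced path $u$ until it reaches a first vertex $v$ with two distinct outgoing edges $e,e'$. Every counted path has the form $ucu'$, where $c$ is closed at $v$ and $u'$ does not return to $v$. The path $uu'$ leaves $v$ only once, so it avoids $e$ or avoids $e'$. By minimality, the sum of $z_1^{|uu'|}$ over all possible $u'$ is less than $2M$. Summing over $c$ by means of \eqref{green} proves the claim.

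With Step 2 and \eqref{choicem}, we obtain
\begin{equation}\label{Gpeak}
G(z(\beta_0))\ge1/\eps,\qquad G(z(\beta))\le(z_0/z_1)^mG(z_1)\le\eps/2\quad\text{for }\beta\in I\setminus J.
\end{equation}

\emph{Step 4: the weights.} The mass of an attachment also counts the paths which start outside $X$. We suppress them with a coboundary. Since $\U$ is bounded, there is $C>0$, depending only on $I$ and $\U$, such that $|s|\le C$ and $e^{-\beta C}\le z(\beta)/2$ on $I$. For a vertex $v\notin F$ of $H$, let $\rho(v)$ be the length of a shortest path in $H$ from $X$ to $v$. Put $\rho=0$ on $F$, and define
\[
f(v,v')=s+C\big(\rho(v')-\rho(v)\big)\le 2C=:C_0 .
\]
The matrix $e^{-P(\beta)}e^{\beta f}$ is conjugate, by a diagonal matrix, to $z(\beta)$ times the adjacency matrix of $H$. By \eqref{thin}, its spectral radius is at most $z_1e^\eta<1$. So $(H,f)$ is an attachment.

Let $G_j(z)$ be the sum of $z^{|w|}$ over the paths $w\in W(F)$ in $H$ with $\rho(w_0)=j$. Then $G_0=G$. Prefixing each such path with a shortest path from $X$ shows that $z^jG_j(z)\le G(z)$. Therefore
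\[
G(z(\beta))\le\Gamma(\beta)=\sum_{j\ge0}e^{-\beta Cj}G_j(z(\beta))\le2G(z(\beta)),
\]
and \eqref{peak} follows from \eqref{Gpeak}.
\end{proof}

We can now prove the main result.

\begin{teo}\label{main}
Let $\Sigma_A$ be a topologically mixing countable Markov shift.
\begin{itemize}
\item[i)] Suppose that $\hent=0$ and $\Sigma_A$ is column finite. For every Walters potential $\phi$ and every $\beta\in\Rec(\phi)$, the measure $\nu_\beta$ is finite if $\beta<\tilde\beta_c$ and infinite if $\beta>\tilde\beta_c$, where $\tilde\beta_c$ is given by \eqref{critical}.
\item[ii)] Suppose that $\hent=0$ and $\Sigma_A$ is not column finite. For every Walters potential $\phi$, the set $\Fin(\phi)$ is the intersection of $\Rec(\phi)$ with an interval, and the only possible critical points are $\beta_L$ and $\tilde\beta_c$. There is a Markov potential $\phi$ bounded above such that $\beta\phi$ is positive recurrent for $\beta\in[1,2]$, $\nu_1$ is infinite and $\nu_2$ is finite.
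\item[iii)] Suppose that $\hent>0$. There are a Markov potential $\phi$ bounded above and an interval $I$ of positive length such that $\beta\phi$ is positive recurrent for all $\beta\in I$, the measure $\nu_\beta$ is finite for Lebesgue almost every $\beta\in I$, and it is infinite on a dense $G_\delta$ subset of $I$. In particular, every point of $I$ is critical.
\end{itemize}
Consequently, every Walters potential has a threshold with finite volume below it and infinite volume above it if, and only if, $\Sigma_A$ is column finite and $\hent=0$. The same equivalence holds for the class of weakly H\"older potentials bounded above.
\end{teo}

\begin{proof}
Item i) and the first assertion of ii) follow from Theorem~\ref{zero}.

For the second assertion of ii), let $o$ have infinitely many predecessors. Take any base with $o\in K_0$, $I=[1,2]$ and $C_0=0$. Given $P$ and $F$, let $H$ consist of $\lceil e^{3\tau/2}\rceil$ edges from states outside $F$ to $o$, each of weight $-\tau$. Its matrix is nilpotent, so it is an attachment. Its mass is $\lceil e^{3\tau/2}\rceil e^{-\beta\tau-P(\beta)}$. Letting $\tau\to\infty$ shows that the base separates $\{1\}$ from $\{2\}$. Apply Proposition~\ref{glue} with $J_k=\{1\}$ and $Y_k=\{2\}$ for all $k$.

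For iii), take the base of Proposition~\ref{cycles} or of Proposition~\ref{paths}. Choose nonempty open intervals $J_k\subset I$, of length at most $2^{-k}$, such that every open subinterval of $I$ contains $J_k$ for infinitely many $k$. Apply Proposition~\ref{glue} with $Y_k=I\setminus J_k$. By the Borel--Cantelli lemma, almost every $\beta\in I$ lies in only finitely many $J_k$, and then $\sup_kV_k(\beta)<\infty$. On the other hand, for each $n$ the set $\{\beta\in I:\sup_kV_k(\beta)>n\}$ is open in $I$. It meets every $J_k$ with $k\ge n$, so it is dense. By Baire's theorem, the intersection of these sets is a dense $G_\delta$, and $\nu_\beta$ is infinite on it.

The final equivalence follows because the potentials in ii) and iii) are weakly H\"older, are bounded above, and have no such threshold.
\end{proof}

\begin{exem}
Add the edges $n\to n$, $n\ge2$, to the renewal shift. The new shift is still column finite. Given $F$, consider the paths which descend to $\max F$ from $d$ levels above, with arbitrary pauses on the way. They have reduced length $d$, and the sum of $z^{|w|}$ over them is $(z/(1-z))^d$. Hence $\hpath\ge\log2$, and this small change of the graph allows an interval of critical points. The reversed renewal shift and the full shift also fall under iii), with $\hent=\infty$.
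\end{exem}

\section{Volume-type phase transitions for the reversed renewal shift}\label{sec:reversed}

In this section $\Sigma_A$ is the reversed renewal shift. For it, \cite[Proposition 33]{BBE} gives sufficient conditions for the absence of transitions when $\phi$ is a Markov coboundary. We determine all possible sets of finite volume. A coboundary multiplies the eigenmeasure by a density and can change its mass, as in \cite[Example 12]{BBE} and \cite[Section 7]{Sw}. This lets us keep the pressure fixed throughout the construction.

\begin{lema}\label{blocks}
There is a real analytic function $P:(0,\infty)\to(0,\infty)$, with $P'<0<P''$, which has the following property. Let $(\ell_k,s_k,\tau_k)$ be a finite or countable list of triples, with repetitions allowed, such that $\ell_k\in\mathbb N$, $s_k,\tau_k\ge0$ and $\sup_ks_k<\infty$. Then there is a Markov potential $\phi$ bounded above such that, for every $\beta>0$, the potential $\beta\phi$ is positive recurrent with pressure $P(\beta)$, and $\nu_\beta$ is finite if, and only if,
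\begin{equation}\label{blockseries}
\sum_ke^{-\beta\tau_k}\sum_{j=1}^{\ell_k}e^{j(\beta s_k-P(\beta))}<\infty .
\end{equation}
The potentials obtained from different lists are cohomologous.
\end{lema}

\begin{proof}
Split $\{2,3,\dots\}$ into finite blocks of consecutive integers, so that every size occurs infinitely often. Put $t_1=0$. On a block with largest element $b$, put $t_b=-b^2$ and $t_n=-2b^2$ for $n\ne b$. Thus $t_n\le-n^2$ for $n\ge2$. Define $P$ by
\[
\sum_{n\ge1}e^{\beta t_n-nP(\beta)}=1 .
\]
The term $n=1$ shows that $P>0$. By the implicit function theorem, $P$ is real analytic and $P'<0$. The computation \eqref{second} gives $P''>0$.

For a real sequence $(U_i)$ with $U_1=0$, let
\[
\phi(i,i+1)=U_{i+1}-U_i,\qquad\phi(i,1)=t_i-U_i .
\]
All these potentials are cohomologous. The first-return loops at $1$ are the paths $(1,2,\dots,n,1)$, of length $n$ and weight $t_n$. By \eqref{renewal}, $\beta\phi$ is positive recurrent with pressure $P(\beta)$ for every $\beta>0$.

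Assign to the triples distinct blocks, the $k$-th of size $\ell_k$ and with largest element $b\ge\tau_k$. Give that block the parameters $(s,\tau)=(s_k,\tau_k)$, and give each unused block the parameters $(0,b)$. On a block with largest element $b$ and parameters $(s,\tau)$, set
\[
U_i=-b^2+\tau-s(b-i+1).
\]

We check that $\phi$ is bounded above. Let $s_*\ge0$ bound all the $s_k$. For $i<b$ in the block,
\[
\phi(i,i+1)=s,\qquad\phi(i,1)\le-b^2+s_*b,\qquad\phi(b,1)=s-\tau\le s_* .
\]
If the preceding block ends at $b'$, then $\phi(b',b'+1)\le b'^2-b^2+b+s_*\le s_*$. These bounds cover all edges except the two which leave $1$.

The entrance paths to $\{1\}$ are $(i,i+1,\dots,n,1)$ with $2\le i\le n$. The corresponding term of \eqref{series} is $e^{\beta(t_n-U_i)-(n-i+1)P(\beta)}$. Fix $i$, and let $b$ be the largest element of its block. The term $n=b$ equals
\[
e^{-\beta\tau+j(\beta s-P(\beta))},\qquad j=b-i+1 .
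\]
The sum over all $n\ge i$, divided by this term, lies between $1$ and
\[
1+be^{-\beta b^2+bP(\beta)}+\sum_{n>b}e^{-\beta(n^2-b^2)}.
\]
For fixed $\beta$, this is bounded uniformly in $b$. Over the unused blocks, the terms $n=b$ add up to at most $\sum_bbe^{-\beta b}<\infty$. Over the used blocks they add up to \eqref{blockseries}. Lemma~\ref{volume} concludes the proof.
\end{proof}

\begin{teo}\label{reversed}
On the reversed renewal shift, the following are equivalent for a set $E\subset(0,\infty)$.
\begin{itemize}
\item[i)] $E=\Fin(\phi)$ for some Walters potential with $\sup\phi<\infty$ and $\Rec(\phi)=(0,\infty)$.
\item[ii)] Either $E$ is an interval of the form $(0,c)$, $(0,c]$ or $(0,\infty)$, with $c>0$, or $E$ is a possibly empty $F_\sigma$ set bounded away from zero.
\end{itemize}
All these sets are realized by Markov potentials in a single cohomology class, which are positive recurrent at every temperature and have real analytic pressure.
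\end{teo}

\begin{proof}
Assume i). Adding a constant, we may suppose that $\phi\le0$. Each state has two successors, so the convex function $P$ is finite, hence continuous. By Lemma~\ref{volume}, $E$ is the set where a series of positive continuous functions converges. So $E$ is an $F_\sigma$ set.

Suppose that $E$ accumulates at zero, and put $a_j=\phi((j,1))$. By Theorem~\ref{zero}, $\beta_L=0$, so $\sum_je^{ta_j}<\infty$ for every $t>0$. Let $\beta\in E$ and $0<\beta'<\beta$. By Lemma~\ref{monotone}, there is $\eps\in(0,1)$ with $(1-\eps)\psi(\beta)<\psi(\beta')$. A path $w\in W(\{1\})$ is determined by its length $n$ and its last edge $(j,1)$. It satisfies both $\phi(w)\le a_j$ and \eqref{bounded}, so
\[
\phi(w)\le\eps a_j+(1-\eps)\big(n\psi(\beta)+C\big).
\]
Hence the series \eqref{series} at $\beta'$ is at most a constant times
\[
\sum_je^{\eps\beta'a_j}\ \sum_ne^{-n\beta'(\psi(\beta')-(1-\eps)\psi(\beta))}<\infty .
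\]
Thus $\beta'\in E$. So $E$ is an interval with left endpoint zero, and ii) holds.

Conversely, we realize each set in ii) by Lemma~\ref{blocks}, with $P$ as there and $\psi=P/\beta$. This $\psi$ is positive and strictly decreasing.

\smallskip
\emph{The intervals.} The empty list gives $(0,\infty)$. The list $(k,\psi(c),\sqrt k)$, $k\ge1$, gives $(0,c]$. Indeed, for $\beta\le c$ the $k$-th term of \eqref{blockseries} is at most $ke^{-\beta\sqrt k}$, and for $\beta>c$ it tends to infinity. The list $(k,\psi(c)+k^{-1/2},\sqrt k)$ gives $(0,c)$. For $\beta<c$ the same upper bound holds for large $k$, and for $\beta\ge c$ the summand $j=k$ contributes $e^{k(\beta\psi(c)-P(\beta))}\ge1$.

\smallskip
\emph{The $F_\sigma$ sets bounded away from zero.} Write $(0,\infty)\setminus E=\bigcap_nO_n$, with $O_n\subset(0,\infty)$ open and decreasing. Cover each $O_n$ by compact intervals $J_{n,i}$, $i\ge1$, each contained in the interior of a compact interval $J'_{n,i}\subset O_n$. We can do this so that, for fixed $n$, every point lies in only finitely many $J'_{n,i}$.

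Fix $(n,i)$. Take two interior points of $J'_{n,i}\setminus J_{n,i}$, one on each side of $J_{n,i}$. Let $\beta\mapsto h-a\beta$ be the line which meets the graph of $P$ over these points. Since $P$ is positive and decreasing, $a>0$ and $h>0$. The strictly concave function $h-a\beta-P(\beta)$ is positive on $J_{n,i}$, and is bounded above by a negative constant outside $J'_{n,i}$. So, for a large integer $\ell$, the function
\[
g_{n,i}(\beta)=\lceil e^{\ell h}\rceil\,e^{-\ell(a\beta+P(\beta))}
\]
is at least $1$ on $J_{n,i}$ and at most $2^{-n-i}$ outside $J'_{n,i}$. A point outside $E$ lies in some $J_{n,i}$ for every $n$. A point of $E$ lies in finitely many $O_n$, hence in finitely many $J'_{n,i}$. Therefore $\sum_{n,i}g_{n,i}$ converges exactly on $E$.

Since $E$ is bounded away from zero, there is $s>0$ with $\beta s>P(\beta)$ for all $\beta\in E$. For each $(n,i)$, with its numbers $\ell,h,a$, put $\lceil e^{\ell h}\rceil$ copies of the triple $(\ell,s,\ell(s+a))$ in the list. In \eqref{blockseries}, the summands with $j=\ell_k$ add up to $\sum_{n,i}g_{n,i}(\beta)$. So \eqref{blockseries} diverges outside $E$. For $\beta\in E$, each inner sum is at most $(1-e^{P(\beta)-\beta s})^{-1}$ times its last summand, so \eqref{blockseries} converges.
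\end{proof}

\begin{exem}
The set $E=\bigcup_{n\ge1}[2n-1,2n]$ gives a transition at every positive integer. The set $E=\mathbb Q\cap(1,\infty)$ makes every $\beta\ge1$ critical. In contrast, no potential as in item i) of Theorem~\ref{reversed} has finite volume exactly on $\mathbb Q\cap(0,\infty)$, or exactly on $(1,\infty)\setminus\mathbb Q$.
\end{exem}

\begin{note}
The last assertion of Theorem~\ref{BBEthm} comes from another feature of the renewal shift: a finite set $B$ contains a predecessor of every state. On any such shift, if $\Var_1\phi<\infty$, the argument used for BIP shifts \cite{Sa4} gives
\[
\nu_\beta(\Sigma_A)\le\sum_{b\in B}\nu_\beta(\sigma[b])\le\sum_{b\in B}e^{P(\beta)-\beta\inf_{[b]}\phi}\,\nu_\beta([b])<\infty .
\]
On other shifts, a finite first variation does not prevent transitions. Recoding by words of two symbols preserves the pressure, the recurrence mode and the volume, and turns a Markov potential into one with $\Var_1\phi=0$. So all the sets of Theorem~\ref{reversed} occur, on one fixed shift, for potentials which depend on a single coordinate.
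\end{note}

\section{Concluding remarks}

By Theorem~\ref{main}, there is no intermediate behavior. Either every Walters potential on a given shift has at most two critical points, or some potential has an interval of them. Example~\ref{two} shows that the number two cannot be lowered. Theorem~\ref{reversed} shows that the pressure, or any other invariant of the cohomology class, cannot locate the critical points by itself.

On a general shift of positive entrance entropy, our construction controls recurrence and volume only on one compact interval of inverse temperatures. We do not know which of these shifts realize all $F_\sigma$ sets bounded away from zero. We have also considered only conservative eigenmeasures. A transient potential may have many non-proportional eigenmeasures \cite{Sw}, and we do not address their volumes.

\end{document}
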